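\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\pf}{\begin{flushleft}\textbf{Proof}\end{flushleft}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Periodic carriers and the fusion rule]{Periodic carriers of the multicolour box-ball system and the fusion rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine all periodic carriers of the box-ball system with any number of kinds of balls, for arbitrary real initial values, site-dependent box capacities and any carrier capacity. Necessary and sufficient conditions are obtained for the existence of an integer carrier, for the uniqueness of one time step, and for uniqueness at all times. When the time evolution is not unique, we show that it follows the Pieri rule of the fusion ring of $\widehat{sl}_m$, and that the number of trajectories grows like a power of a quantum dimension.
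\end{abstract}
\maketitle

\section{Preface}
The subject of this paper is the box-ball system with a carrier (BBSC) on a ring. One time step requires a carrier which has the same content before and after a round. It may happen that no integer carrier does this, or that several do and give different states. Kanki \cite{Kanki} classified these cases for one kind of ball and a common box capacity. We give the classification for any number of kinds of balls, arbitrary real values and site-dependent capacities. We also describe the dynamics in the non-unique cases, which were excluded there.

Section 2 contains the definitions and the earlier results. In section 3 we attach to a state a concave piecewise linear function $E(l)$ of the carrier capacity $l$, and we find all periodic carriers (Theorem \ref{thcar}). In the main case, $l$ lies in a bounded interval $(l_-,l_+)$ between two corners of $E$, where the slope is $q/p$. The periodic carriers then correspond to the points of a polytope
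\[
0\le s_k\le w_k\quad(1\le k\le m),\qquad s_1+\dots+s_m=(l-l_-)/p .
\]
In section 4 we prove that one time step preserves $m$, $p$, $l_\pm$ and replaces $w_k$ by $w_k-s_k+s_{k+1}$ (Theorem \ref{thdyn}). This gives the criterion for a well-defined evolution (Corollary \ref{crit}). In particular, the evolution is unique for all time if and only if its first two steps are unique. In section 5 we treat non-negative and integer states and count the trajectories (Theorem \ref{thcount}).

\section{BBSC with several kinds of balls}
\subsection{Local rule}
Let $n\ge2$. The content of a box is a vector $x=(x_1,\dots,x_n)\in\R^n$, with indices read modulo $n$. We think of $x_1$ as the number of empty places and of $x_2,\dots,x_n$ as the numbers of balls of $n-1$ kinds, but negative and non-integer values are allowed. The capacity of the box is $L=\sum_i x_i$. A carrier is a vector $c\in\R^n$, and its capacity is $l=\sum_i c_i$.

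Each box is declared to be either \emph{ordinary} or \emph{dual}. When the carrier passes it, $(c,x)$ becomes $(c',x')$, where $c'_i=c_i+Q_i-Q_{i-1}$ and
\begin{align}
x'_i&=x_i-Q_i+Q_{i-1},& Q_i&=\min_{i\le h<i+n}\Bigl(\sum_{r=i+1}^{h}c_r+\sum_{r=h+2}^{i+n}x_r\Bigr)&&\text{(ordinary)},\label{ord}\\
x'_i&=x_i+Q_i-Q_{i-1},& Q_i&=\min(c_{i+1},x_{i+1})&&\text{(dual)}.\label{dual}
\end{align}
Both capacities are preserved. For $n=2$ and $x=(L-U,U)$, rule \eqref{ord} reads
\[
U'=\min(c_2,L-U)+\max(0,U+c_2-l),
\]
which is the BBSC of \cite{TM,Kanki}.

On non-negative integer vectors, \eqref{ord} and \eqref{dual} are the combinatorial $R$ of the crystals $B^{1,l}\otimes B^{1,L}$ and $B^{1,l}\otimes B^{n-1,L}$ \cite[section 2.2]{KOY}. Hence they preserve non-negativity, and by scaling and continuity they do so for real vectors too. The formulas in \cite{KOY} also show that reversing the order of the letters turns a carrier in $B^{n-1,l}$ into one in $B^{1,l}$ and exchanges the two sorts of boxes. So these carriers are covered as well. For $n=3$ we thus include all Kirillov--Reshetikhin crystals, both as boxes and as carriers.

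\subsection{Periodic boundary condition}
A \emph{state} is a sequence $\mathbf x=(x^j)_{j\in\Z}$ of boxes with period $N$. The sort and the capacity $L_j$ of the box may depend on $j \bmod N$.

\begin{defi}
A periodic carrier for $\mathbf x$ is a sequence $(c^j)_{j\in\Z}$ of period $N$ such that the local rule sends $(c^{j-1},x^j)$ to $(c^j,x'^j)$ for all $j$. The state $\mathbf x'=(x'^j)$ is an image of $\mathbf x$. A trajectory is a sequence of states, each an image of the preceding one, with a fixed carrier capacity $l$.
\end{defi}

For $n=2$ and $L_j=1$, every non-negative integer state has exactly one image \cite{KTT}. For $n=2$ and a common capacity $L$, Kuniba and Sakamoto \cite{KS} characterized the non-negative integer states with one image for every $l$, and the level sets on which this property persists. Kanki \cite[Theorem 3.2]{Kanki} treated each $l$ and arbitrary integer values. His criterion for several kinds of balls \cite[Theorem 3.3]{Kanki} assumes $L=1$ and an unbounded carrier.

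For $n\ge3$, Kuniba and Takagi \cite[section 2.2]{KT} listed three difficulties: a periodic carrier may not exist, the image may not be unique, and uniqueness may be lost after a time step. They proposed a conjectural sufficient condition to avoid them. Takagi and Yoshikawa \cite{TY} showed that these difficulties disappear before ultradiscretization, where the carrier is a Perron--Frobenius eigenvector. We start from the min-plus version of that idea.

\section{Periodic carriers}
\subsection{Paths}
Put $\nu=n-1$ for an ordinary box and $\nu=1$ for a dual box. Choose $\Phi,V:\Z\to\R$ with $\Phi(i)-\Phi(i-1)=x_i$ and $V(i)-V(i-1)=c_i$. A \emph{step} is a pair of integers $(h,i)$ with $0\le h-i\le\nu$. Its weight is
\[
\omega(h,i)=\Phi(i+n)-\Phi(h+1)\ \ \text{(ordinary)},\qquad \omega(h,i)=\Phi(i+1)-\Phi(h)\ \ \text{(dual)}.
\]
A step with $h-i=\nu$ is called \emph{longest}, and it has weight $0$. The function $V'=V+Q$ has increments $c'_i$, and $V'(i)=\min_h[V(h)+\omega(h,i)]$.

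Therefore the periodic carriers of capacity $l$ correspond bijectively to the functions $V$ on $\Z^2$, up to an additive constant, which satisfy for some $E\in\R$
\begin{gather}
V(j,i+n)=V(j,i)+l,\qquad V(j+N,i)=V(j,i)+E,\label{per}\\
V(j,i)=\min_h\,[V(j-1,h)+\omega_j(h,i)].\label{eig}
\end{gather}
Here $c^j_i=V(j,i)-V(j,i-1)$ and $Q^j_i=V(j,i)-V(j-1,i)$. We call $V$ itself a periodic carrier.

A \emph{path} is a sequence of points $(j,\gamma(j))$ with consecutive $j$, such that each pair $(\gamma(j-1),\gamma(j))$ is a step of the box $j$. Its weight $\omega(\gamma)$ is the sum over its steps. A \emph{loop} of class $(\alpha,\beta)$, $\alpha\ge1$, is a path from some $(j,i)$ to $(j+\alpha N,i-\beta n)$. Its \emph{slope} is $\beta/\alpha$. We also regard a loop as a bi-infinite periodic path. Define
\begin{equation}\label{energy}
E(l)=\min_{\text{loops }C}\frac{\omega(C)+\beta l}{\alpha},
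\end{equation}
and call a loop \emph{critical} if it attains the minimum.

A loop with $\alpha>n$ passes twice through a point modulo the periods, so it splits into shorter loops. Hence $E$ is a minimum of finitely many affine functions. Its slope is $\bar\nu=(\nu_1+\dots+\nu_N)/n$ near $-\infty$ and $0$ near $+\infty$. Let $l_1<\dots<l_g$ be its corners. At a corner there are critical loops of different slopes. Elsewhere they all have the slope of $E$.

A \emph{potential} is a function $V$ which satisfies \eqref{per} with $E=E(l)$ and whose \emph{reduced weights}
\[
\rho_j(h,i)=V(j-1,h)+\omega_j(h,i)-V(j,i)
\]
are non-negative. A step or path of reduced weight $0$ is \emph{tight}. For a loop we have $\rho(C)=\omega(C)+\beta l-\alpha E$, so the tight loops are exactly the critical ones. If $\tilde V=V+\varphi$ is another potential, then $\varphi$ is doubly periodic and
\begin{equation}\label{gauge}
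\tilde\rho(\gamma)=\rho(\gamma)+\varphi(\text{start of }\gamma)-\varphi(\text{end of }\gamma).
\end{equation}
Thus $\varphi$ does not increase along $\rho$-tight paths, and it is constant on each critical loop.

The next lemma is standard. Part (3) is the exchange argument of Aubry--Mather theory \cite{Bangert}. For the related eigenspaces of finite Monge matrices see \cite{GP}.

\begin{lemm}\label{basic}
\begin{enumerate}
\item A periodic carrier exists. If $\mathbf x$, $l$ and $E(l)$ are integral, it can be chosen integral.
\item Every periodic carrier is a potential, and every point is the end of a tight path which starts on a critical loop.
\item For paths $\gamma,\delta$ over the same range of $j$, the pointwise minimum $\gamma\wedge\delta$ and maximum $\gamma\vee\delta$ are paths, and $\rho(\gamma\wedge\delta)+\rho(\gamma\vee\delta)=\rho(\gamma)+\rho(\delta)$.
\end{enumerate}
\end{lemm}
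\pf
(1) Equations \eqref{per} and \eqref{eig} say that $V(0,\cdot)$ is a min-plus eigenvector of an $n\times n$ matrix. Its $(h,i)$ entry is the minimum of $\omega+\beta l$ over all $\beta$ and all paths from $(0,h)$ to $(N,i-\beta n)$. The matrix is irreducible, because steps with $h-i=0$ and $h-i=1$ are always allowed. An irreducible matrix has a finite eigenvector, whose eigenvalue is the minimal cycle mean \cite[chapter 3]{BCOQ}. It is obtained by subtracting this mean from all entries and taking the shortest distances from a vertex of a minimal cycle. This also gives the integrality.

(2) By \eqref{eig} we have $\rho\ge0$, and every point is the end of a tight step. Following tight steps backwards we reach a tight loop. Hence $E=E(l)$.

(3) The conditions $0\le h-i\le\nu$ are preserved by minimum and maximum. Also $\rho_j(h,i)$ is the sum of a function of $h$ and a function of $i$. $\Box$

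\begin{defi}
The capacity $l$ is exceptional if it is a corner of $E$ or the capacity of an ordinary box. Otherwise it is regular.
\end{defi}

\begin{lemm}\label{exc}
If $l$ is exceptional, the periodic carrier is unique.
\end{lemm}
\pf
If the box $j$ is ordinary and $L_j=l$, then $V(h)-\Phi(h+1)$ has period $n$. So $V'-\Phi$ is constant and $c^j=x^j$. This determines the periodic carrier.

Let $l$ be a corner, and let $V$ and $V+\varphi$ be periodic carriers. Two critical loops of different slopes cross. By Lemma \ref{basic} (3), their minimum leads from one to the other and is tight for both potentials. So $\varphi$ has the same value on both loops. Since at least two slopes occur, $\varphi$ has one value $\tau$ on all critical loops. Lemma \ref{basic} (2) for $V$ gives $\varphi\le\tau$, and for $V+\varphi$ it gives $\varphi\ge\tau$. $\Box$

\subsection{Tight steps before and after a time step}
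Suppose that $l$ is not the capacity of an ordinary box. We say that an ordinary box has type $+$ if $l>L$ and type $-$ if $l<L$, and that a dual box has type $\vee$. Let $V$ be a periodic carrier with image $\mathbf x'$, and let $\omega'$ be the weights of $\mathbf x'$. Besides $\rho$ we consider
\begin{equation}\label{rhop}
\rho'_j(h,i)=V(j-1,h+1)+\omega'_j(h,i)-V(j,i+1).
\end{equation}
We fix one box and omit $j$. We write $b[r,r']=b(r)+\dots+b(r')$, which is $0$ if $r'<r$.

\begin{lemm}\label{table}
There are sequences $a,b\ge0$ of period $n$ with $\min(a(i),b(i))=0$ such that
\[
\begin{array}{lll}
(+)&\rho(h,i)=a(h)+b[i,h-1],&\rho'(h,i)=a(i)+b[i+1,h],\\[2pt]
(-)&\rho(h,i)=a(h)+b[h+1,i+n-1],\quad&\rho'(h,i)=a(i)+b[h+1,i+n-1],\\[2pt]
(\vee)&\rho(i,i)=\rho'(i,i)=a(i),&\rho(i+1,i)=\rho'(i,i-1)=b(i).
\end{array}
\]
In the types $\pm$, the sequence $b$ is not identically zero.
\end{lemm}
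\pf
For a dual box take $a(i)=x_{i+1}-Q_i$ and $b(i)=c_{i+1}-Q_i$, and use \eqref{dual}.

For an ordinary box put $G(h)=V(h)-\Phi(h+1)$ and $\mu(i)=\min_{i\le h<i+n}G(h)$. Both increase by $l-L$ over a period. We have $V'(i)=\Phi(i)+L+\mu(i)$. By \eqref{ord} we may take $\Phi'=\Phi-Q=V-\mu-L$. Substitution gives
\[
\rho(h,i)=G(h)-\mu(i),\qquad \rho'(h,i)=G(i)-\mu(i)+\mu(h+1)-\mu(i+1).
\]
If $l>L$, then $\mu(i)=\min(G(i),\mu(i+1))$, and we take
\[
a(i)=G(i)-\mu(i),\qquad b(i)=\mu(i+1)-\mu(i).
\]
If $l<L$, then $\mu(i+1)=\min(G(i+n),\mu(i))$, and we take
\[
a(i)=G(i+n)-\mu(i+1),\qquad b(i)=\mu(i)-\mu(i+1).
\]
The formulas follow by telescoping. In both cases $b[1,n]=|l-L|$. $\Box$

\medskip
A \emph{selection} is an $n$-periodic set $A\subset\Z$ such that $a=0$ on $A$ and $b=0$ outside $A$. Selections exist, and in the types $\pm$ they are not empty. A selection defines two maps:
\[
\begin{array}{lll}
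(+)&\sigma(i)=\min A\cap[i,i+n-1],&\sigma^*(h)=\max A\cap[h-n+1,h],\\[2pt]
(-)&\sigma(i)=\max A\cap[i,i+n-1],&\sigma^*(h)=\min A\cap[h-n+1,h],\\[2pt]
(\vee)&\sigma(i)=i\ \text{if}\ i\in A,\ \text{else}\ i+1,\quad&\sigma^*(h)=h\ \text{if}\ h\in A,\ \text{else}\ h-1.
\end{array}
\]
By Lemma \ref{table}, the steps $(\sigma(i),i)$ are $\rho$-tight and the steps $(h,\sigma^*(h))$ are $\rho'$-tight. We also have
\begin{equation}\label{galois}
\sigma(i)\le h\iff i\le\sigma^*(h).
\end{equation}
Indeed, this is trivial unless $i\le h<i+\nu$. In that range both sides say that $A$ meets $[i,h]$ (types $+$ and $\vee$), or that $A$ avoids $[h+1,i+n-1]$ (type $-$). In particular both maps are non-decreasing.

We call two steps $(h,i)$, $(h',i')$ with $h<h'$ and $i<i'$ \emph{separated} if $h<i'$ in type $+$, if $i+n\le h'$ in type $-$, and always in type $\vee$.

\begin{lemm}\label{sel}
Two steps of $\sigma$ with no common end are separated. Conversely, an $n$-periodic family of pairwise separated $\rho$-tight steps consists of steps of $\sigma$ for some selection. The same holds for $\sigma^*$ and $\rho'$.
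\end{lemm}
\pf
Let $h=\sigma(i)<h'=\sigma(i')$. In type $+$, $i'\le h$ would give $\sigma(i')\le h$. In type $-$, $h'<i+n$ would give $\sigma(i)\ge h'$. Next let $i=\sigma^*(h)<i'=\sigma^*(h')$. The same two inequalities would give $\sigma^*(h)\ge i'$ and $\sigma^*(h')\le i$, respectively. This proves the first claim.

For the converse, look at the arguments of $a$ and $b$ in the formula for a step in Lemma \ref{table}. In type $+$ they fill $[i,h]$. In type $-$ they fill $[h,i+n-1]$ for $\rho$, and $[h+1,i+n]$ for $\rho'$ if we write $a(i)=a(i+n)$. In type $\vee$ the only argument is $i$ for $\rho$ and $h$ for $\rho'$. These sets are disjoint for separated steps. So we can put the arguments of $a$ into $A$, leave those of $b$ out, and include any other index exactly when $a$ vanishes there. $\Box$

\subsection{Frames and gaps}
Let $l$ be regular. Let $(l_-,l_+)$ be the maximal interval containing $l$ on which $E$ is affine, possibly unbounded. Write the slope as $q/p$ in lowest terms, with $p\ge1$.

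\begin{defi}
A frame is a family $\dots<\gamma_0<\gamma_1<\cdots$ of bi-infinite critical loops which is invariant under the translations by $(N,0)$ and $(0,n)$, and whose steps are pairwise separated in every box.
\end{defi}

For a frame we have $\gamma_k(j)+n=\gamma_{k+M}(j)$ and $\gamma_k(j-N)=\gamma_{k+M'}(j)$ with constants $M\le n$ and $M'$. The slope is $M'/M$, so $M=pm$ and $M'=qm$ for a positive integer $m$, the \emph{size} of the frame. The translation by $(\alpha N,-\beta n)$ sends $\gamma_k$ to $\gamma_{k-m\kappa}$, where
\[
\kappa=p\beta-q\alpha .
\]
We call $\kappa$ the \emph{index} of the class $(\alpha,\beta)$.

Choose a periodic carrier, and a selection for each box, $N$-periodically. A $\sigma$-path is a path with $\gamma(j-1)=\sigma_j(\gamma(j))$.

\begin{lemm}\label{frame}
The bi-infinite $\sigma$-paths form a frame, and the $\sigma$-path followed backwards from any point eventually runs along one of them. Every frame is contained in the frame of some choice of selections.
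\end{lemm}
\pf
Modulo the periods, $\sigma$ is a map of a finite set to itself. Every orbit reaches a periodic point, and the periodic points lift to the bi-infinite $\sigma$-paths. These are tight loops. They are disjoint, because $\sigma$ is injective on its periodic points and commutes with $i\mapsto i+n$. They are ordered, because $\sigma$ is non-decreasing. The rest is Lemma \ref{sel}. $\Box$

\medskip
From now on $m$ denotes the largest size of a frame, and $(\gamma_k)$ is any frame of this size. For \emph{every} periodic carrier, it is the set of all bi-infinite $\sigma$-paths for suitable selections.

Given a potential, let $\dist(\gamma_k,\gamma_{k'})\in[0,\infty]$ be the infimum of $\rho$ over the paths which start on $\gamma_k$ and end on $\gamma_{k'}$. If $k'$ lies between $k$ and $k''$, then
\begin{equation}\label{add}
\dist(\gamma_k,\gamma_{k''})=\dist(\gamma_k,\gamma_{k'})+\dist(\gamma_{k'},\gamma_{k''}).
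\end{equation}
For ``$\le$'', translate the second path by a multiple of $(pN,-qn)$ and join it to the first along $\gamma_{k'}$. For ``$\ge$'', apply Lemma \ref{basic} (3) to $\gamma_{k'}$ and a path from $\gamma_k$ to $\gamma_{k''}$. We put
\[
s_k=\dist(\gamma_{k+1},\gamma_k),\qquad u_k=\dist(\gamma_k,\gamma_{k+1}),\qquad w_k=s_k+u_k .
\]
These sequences have period $m$. By \eqref{gauge} the $w_k$ do not depend on the potential. We call them the \emph{gaps}.

\begin{lemm}\label{sums}
For every potential,
\[
s_1+\dots+s_m=\frac{l-l_-}{p},\qquad u_1+\dots+u_m=\frac{l_+-l}{p}.
\]
If a right hand side is infinite, so is each term on the left.
\end{lemm}
\pf
If $l_-=-\infty$, all steps of the frame are longest, and no path leads from $\gamma_{k+1}$ to $\gamma_k$. Otherwise a path of longest steps starting on $\gamma_{k+1}$ eventually passes below $\gamma_k$. Its maximum with $\gamma_k$ shows that $s_k<\infty$. Put $S=\sum_{k=1}^m s_k=\dist(\gamma_m,\gamma_0)$.

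A path from $\gamma_m$ to $\gamma_0$ can be continued along $\gamma_0$ to a loop of index $1$. So there are loops of index $1$ with $\rho$ arbitrarily close to $S$.

Conversely, let $C$ be a loop of index $\kappa\ge1$, repeated $r$ times. For some $k$ it starts on or above $\gamma_k$ and ends below $\gamma_{k-(r\kappa-1)m}$. Take the minimum with the first of these paths and then the maximum with the second. By Lemma \ref{basic} (3) and \eqref{add} we get $r\rho(C)\ge(r\kappa-1)S$. Hence $\rho(C)\ge\kappa S$.

Now let $\bar E(l')=E(l)+(l'-l)q/p$. For any loop,
\begin{equation}\label{shift}
\omega(C)+\beta l'-\alpha\bar E(l')=\rho(C)+\kappa(l'-l)/p .
\end{equation}
We have $E(l')=\bar E(l')$ exactly when this is non-negative for all loops. For $l'\le l$, that happens exactly when $(l-l')/p\le S$. Thus $l_-=l-pS$. The proof for $u_k$ is the same, with horizontal steps and negative indices. $\Box$

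\begin{theo}\label{thcar}
Let $\mathbf x$ be any real state and let $l\in\R$.
\begin{enumerate}
\item If $l$ is exceptional, there is exactly one periodic carrier.
\item If $l$ is regular and $l>l_1$, the map $V\mapsto(s_1,\dots,s_m)$ is a bijection from the periodic carriers onto
\begin{equation}\label{poly}
\{\,s\in\R^m : 0\le s_k\le w_k,\ \ s_1+\dots+s_m=(l-l_-)/p\,\}.
\end{equation}
\item If $l$ is regular and $l<l_1$, the map $V\mapsto(u_1,\dots,u_m)$ is a bijection from the periodic carriers onto the simplex $u_k\ge0$, $u_1+\dots+u_m=(l_1-l)/p$.
\end{enumerate}
Moreover $w_1+\dots+w_m=(l_+-l_-)/p$, and in the two unbounded intervals every $w_k$ is infinite.
\end{theo}
\pf
Part (1) is Lemma \ref{exc}. Lemma \ref{sums} gives the last sentence and shows that the maps take values in the stated sets. Fix a periodic carrier $V$. If $\tilde V=V+\varphi$ is another one and $\varphi=\tau_k$ on $\gamma_k$, then $\tau_{k+m}=\tau_k$ and
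\begin{equation}\label{tau}
\tilde s_k=s_k+\tau_{k+1}-\tau_k,\qquad \tilde u_k=u_k-\tau_{k+1}+\tau_k .
\end{equation}

Suppose that the two carriers have the same parameters. Then all $\tau_k$ equal one number $\tau$. By Lemma \ref{frame}, every point is the end of a $\rho$-tight path starting on the frame, so $\varphi\le\tau$. Exchanging $V$ and $\tilde V$ gives $\varphi\ge\tau$. So the carriers coincide.

Now take any point $\tilde s$ (or $\tilde u$) of the stated set, and solve \eqref{tau} for $\tau_k$. The prescribed sum makes $\tau_k$ periodic. The inequalities say that $-s_k\le\tau_{k+1}-\tau_k\le u_k$. By \eqref{add} we get $\tau_{k'}\le\tau_k+\dist(\gamma_k,\gamma_{k'})$ for all $k,k'$. Define
\begin{equation}\label{phi}
\varphi(z)=\inf\{\tau_k+\rho(\xi) : k\in\Z,\ \xi\ \text{is a path from}\ \gamma_k\ \text{to}\ z\}.
\end{equation}
This function is finite, doubly periodic and equal to $\tau_k$ on $\gamma_k$. Since $\xi$ can be prolonged backwards along $\gamma_k$, it satisfies
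\begin{equation}\label{phirec}
\varphi(j,i)=\min_h\,[\varphi(j-1,h)+\rho_j(h,i)].
\end{equation}
This is equation \eqref{eig} for $V+\varphi$, which is therefore the required carrier. $\Box$

\section{Time evolution}
\subsection{Dependence on the carrier}

\begin{theo}\label{thimg}
If $l>l_g$, all periodic carriers give the same image. If $l\le l_g$, different periodic carriers give different images.
\end{theo}
\pf
We may assume that $l$ is regular. Let $V$ and $V+\varphi$ be periodic carriers. By \eqref{ord} and \eqref{dual}, their images agree if and only if $\varphi$ is the sum of a function of $i$ and a function of $j$. By \eqref{phirec}, $\min_i\varphi(j,i)$ is non-decreasing in $j$, and being periodic it is constant. Hence the images agree if and only if $\varphi(j,i)=f(i)$ is independent of $j$.

Let $l>l_g$. Then the $\gamma_k$ are horizontal lines. If $\gamma_{k-1}<i\le\gamma_k$, the backward $\sigma$-path from $(j,i)$ never descends and stays on or below $\gamma_k$. So it joins $\gamma_k$, and $\varphi(j,i)\le\tau_k$. Exchanging the carriers gives equality. Thus $\varphi$ is independent of $j$.

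Let $l<l_g$ and $\varphi=f(i)$. We use the definitions of $a,b$ in the proof of Lemma \ref{table}. In a box of type $-$, the passage from $V$ to $V+f$ adds $f(i)-f(i+1)$ to both $a(i)$ and $b(i)$. Their minimum stays $0$, so $f$ is constant.

If no box has type $-$, the passage adds $f(i+1)-f(i)$ to $b(i)$ in every box. Since $q>0$, for each $i$ the loop $\gamma_0$ has a step $(h,i')$ with $i'\le i<h$. In that box $b(i)=0$ for both carriers. Again $f$ is constant. $\Box$

\begin{rema}
The proof shows that two carriers with the same image have the same $Q^j_i$, hence the same local energies. This was expected in \cite[section 2.2]{KT}, and it is now proved for carriers of the two shapes considered here.
\end{rema}

\subsection{Duality}
The following lemma is a min-plus form of the duality between geodesics and interfaces known in last-passage percolation (see for example \cite{JRS}). Assume that $l$ is not the capacity of an ordinary box. For $j_0<j_1$, let $D(h,i)$ and $D'(h,i)$ be the minima of $\rho$ and $\rho'$ over the paths from $(j_0,h)$ to $(j_1,i)$. A minimum over the empty set is $\infty$.

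\begin{lemm}\label{duality}
For all $h$ and $i$,
\begin{align}
\min_{r\le h}D(r,i)&=\min_{r\ge i}D'(h,r),\label{d1}\\
\min_{r>h}D(r,i)&=\min_{r<i}D'(h,r).\label{d2}
\end{align}
\end{lemm}
\pf
First let $j_1=j_0+1$. If $h<i$, both sides of \eqref{d1} are $\infty$ and both sides of \eqref{d2} are $0$, as the steps of $\sigma$ and $\sigma^*$ show. If $h\ge i+\nu$, the two values are interchanged. So let $i\le h<i+\nu$. In type $\vee$ this means $h=i$, and the claim is Lemma \ref{table}.

For the other types, note that on any interval $K=[r_0,r_1]$
\[
\min_{r\in K}\bigl(a(r)+b[r_0,r-1]\bigr)=\min_K a=\min_{r\in K}\bigl(a(r)+b[r+1,r_1]\bigr).
\]
Indeed, if $a>0$ on $K$ then $b=0$ on $K$, and otherwise we take the first or the last zero of $a$. Put $I=[i,h]$ and $J=[h+1,i+n-1]$. By Lemma \ref{table} and periodicity, the two sides of each identity then have the following common value:
\[
\begin{array}{c|cc}
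&\eqref{d1}&\eqref{d2}\\ \hline
+&\min_I a& b[i,h]+\min_J a\\
-& b[h+1,i+n-1]+\min_I a\quad&\min_J a
\end{array}
\]

For several boxes, put $H(h,r)=0$ if $r\le h$ and $H(h,r)=\infty$ otherwise. Then \eqref{d1} says $HD=D'H$ for the min-plus product, and this relation passes from single boxes to products. For \eqref{d2} we use $r>h$ in the definition of $H$. $\Box$

\begin{theo}\label{thdyn}
Let $\mathbf x'$ be the image of $\mathbf x$ under a periodic carrier of capacity $l$. Then $E(l)$ is the same for both states, and $l$ is regular for $\mathbf x'$ if and only if it is regular for $\mathbf x$. In the regular case $p$, $q$, $l_-$, $l_+$ and $m$ are the same for both states. If $l_-$ and $l_+$ are finite, $\mathbf x'$ has a frame of size $m$ with gaps
\begin{equation}\label{pieri}
w'_k=w_k-s_k+s_{k+1}.
\end{equation}
\end{theo}
\pf
\emph{Energy and slopes.} If the box $j$ is ordinary with $L_j=l$, then $l$ is exceptional for both states. We leave the equality of $E(l)$ in this case to the end, and assume first that no such box exists.

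The function $V(j,i+1)$ satisfies \eqref{per}, and its reduced weights for $\mathbf x'$ are $\rho'\ge0$. Following $\sigma^*$ forwards we reach a $\rho'$-tight loop. So $E(l)$ is the same for $\mathbf x'$, and $V(j,i+1)$ is a potential for $\mathbf x'$.

Let $\gamma$ be a critical loop of $\mathbf x$. Take $i=\gamma(j_1)$, with $h=\gamma(j_0)$ in \eqref{d1} and $h=\gamma(j_0)-1$ in \eqref{d2}. We obtain one $\rho'$-tight path which descends at most as much as $\gamma$, and another which descends at least as much. Apart from a bounded number of steps, a tight path decomposes into critical loops modulo the periods. Letting $j_1\to\infty$, we see that $\mathbf x'$ has critical loops of slope at most and at least that of $\gamma$.

For a critical loop $\eta$ of $\mathbf x'$ we argue in the same way, with $h=\eta(j_0)$ and with $i=\eta(j_1)$ in \eqref{d1}, $i=\eta(j_1)+1$ in \eqref{d2}. Hence the smallest and the largest critical slope are the same for both states. This proves the claims about regularity and about $p,q$.

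\emph{Interlacing.} Let $l$ be regular. Lemma \ref{frame} holds with the same proof for $\mathbf x'$ and $\sigma^*$, followed forwards. Choose any selections, and let $(\gamma_k)$ be for the moment the resulting frame of $\mathbf x$.

By \eqref{galois}, $\sigma^*$ maps each strip $\gamma_k\le h<\gamma_{k+1}$ into itself. So each strip contains a bi-infinite $\sigma^*$-path, and each such path lies in one strip. If $\eta<\eta'$ are two such paths, $\sigma$ maps the strip $\eta<i\le\eta'$ into itself, so that strip contains some $\gamma_k$. Hence the bi-infinite $\sigma^*$-paths can be numbered so that
\[
\gamma_k\le\eta_k<\gamma_{k+1}.
\]
The two frames have the same size. Maximizing over the selections, we find that $m$ is the same for both states. We now fix selections which give our frame $(\gamma_k)$ of size $m$.

\emph{Distances.} Let $s'_k,u'_k$ be the distances in the frame $(\eta_k)$, measured with $\rho'$. In \eqref{d1} put $h=\eta_k(j_0)$ and $i=\gamma_{k+1}(j_1)$, and take the infimum over $j_0<j_1$.

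The left side becomes the infimum of $\rho$ over the paths to $\gamma_{k+1}$ which start on or below $\eta_k$. It is at most $u_k$, since $\gamma_k\le\eta_k$. Any such path can be prolonged backwards by $\sigma$ at no cost. The prolongation stays on or below $\eta_k$, so it joins some $\gamma_{k'}$ with $k'\le k$. By \eqref{add} the infimum equals $u_k$.

The right side becomes the infimum of $\rho'$ over the paths from $\eta_k$ which end on or above $\gamma_{k+1}$. It is at most $u'_k$. Prolonged forwards by $\sigma^*$, such a path joins some $\eta_{k'}$ with $k'\ge k+1$. So the infimum equals $u'_k$, and $u'_k=u_k$.

In \eqref{d2} put $h=\eta_k(j_0)$ and $i=\gamma_k(j_1)$. The paths on the left start above $\eta_k$ and prolong to some $\gamma_{k'}$ with $k'\ge k+1$. Those on the right end below $\gamma_k$ and prolong to some $\eta_{k'}$ with $k'\le k-1$. The same argument gives $s_k=s'_{k-1}$.

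By Lemma \ref{sums}, $l_-$ and $l_+$ are unchanged. Finally $w'_k=u'_k+s'_k=u_k+s_{k+1}$, which is \eqref{pieri}.

\emph{The remaining case.} Suppose that $l=L_j$ for an ordinary box. Take periodic carriers whose capacities tend to $l$ and differ from all $L_j$. With $V(0,0)=0$ they are bounded, by \eqref{eig} and the irreducibility in Lemma \ref{basic}. By uniqueness they converge to the carrier of capacity $l$, so their images converge to $\mathbf x'$. Since \eqref{energy} is continuous in the state and in $l$, the equality of $E(l)$ follows. $\Box$

\subsection{The criterion}

\begin{coro}\label{crit}
Let $\mathbf x$ be any real state and let $l\in\R$.
\begin{enumerate}
\item The image of $\mathbf x$ is unique if and only if $l$ is exceptional, or $l>l_g$, or exactly one of $w_1,\dots,w_m$ is non-zero. Otherwise the images are parametrized by a polytope of dimension $\#\{1\le k\le m:w_k>0\}-1$.
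\item The trajectory of $\mathbf x$ is unique for all time if and only if $l$ is exceptional, or $l>l_g$, or $m=1$. This holds if and only if the first two time steps are unique.
\end{enumerate}
\end{coro}
\pf
Part (1) follows from Theorems \ref{thcar} and \ref{thimg}, because the sum in \eqref{poly} lies strictly between $0$ and $\sum_k w_k$.

The three conditions in (2) imply that the image is unique, and by Theorem \ref{thdyn} one of them holds again for the image. If they all fail and the first step is unique, then $m\ge2$ and exactly one gap $w_k$ is non-zero. It is finite, and $0<s_k<w_k$. By \eqref{pieri}, both $w'_{k-1}=s_k$ and $w'_k=w_k-s_k$ are positive. So the second step is not unique. $\Box$

\section{Non-negative and integer states}
\subsection{Non-negative carriers}
We first make the case $l<l_1$ explicit, for any real state. The critical loops are the diagonals $\gamma_k$ made of longest steps, numbered by $\gamma_k(0)=k$. Every point lies on one of them. So $V(j,i)=V(j-1,i+\nu_j)$ and $c^j_i=c^{j-1}_{i+\nu_j}$.

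The step from $h$ with $h-i=\nu-1$ has weight $x_{h+2}$ in an ordinary box and $x_{h+1}$ in a dual box. Its reduced weight is this entry minus $c_{h+1}$. Summing over $h \bmod n$ gives $l\le L$. Equality would make all these steps tight and produce a critical loop of smaller slope. Thus $l$ is regular and no box has type $+$. Consequently the diagonals form a frame, with
\[
m=\gcd(n,\nu_1+\dots+\nu_N),\qquad p=n/m .
\]
Put
\[
\hat s_k=c^0_{k+1},\qquad \hat w_k=\min_j\,\omega_j(\gamma_k(j-1),\gamma_{k+1}(j)).
\]
Both sequences have period $m$, and $\hat w_k$ is a minimum of entries of $\mathbf x$. A path from $\gamma_k$ to $\gamma_{k+1}$ has exactly one step which is not longest. Therefore $u_k=\hat w_k-\hat s_k$, and
\begin{equation}\label{first}
\hat s_1+\dots+\hat s_m=l/p,\qquad \hat w_1+\dots+\hat w_m=l_1/p .
\end{equation}

\begin{prop}\label{nonneg}
Let $\mathbf x$ be non-negative and $l>0$. If $l\ge l_1$, every periodic carrier is non-negative. If $l<l_1$, then \eqref{poly}, \eqref{pieri} and Corollary \ref{crit} hold for the non-negative carriers, with $l_-$, $s_k$, $w_k$ replaced by $0$, $\hat s_k$, $\hat w_k$.
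\end{prop}
\pf
Suppose that $c^j_i<0$. If a step $(h,i)$ with $h<i+\nu_j$ were tight, \eqref{eig} would give $c^j_i\ge\omega_j(h,i)-\omega_j(h,i-1)$, which is an entry of $x^j$. So the longest step into $(j,i)$ is tight, and \eqref{eig} gives $c^{j-1}_{i+\nu_j}\le c^j_i<0$. Repeating this we find a critical loop of slope $\bar\nu$, so $l\le l_1$. At $l=l_1$ the unique carrier is a limit of non-negative carriers with $l>l_1$.

For $l<l_1$, the description \eqref{poly} follows from Theorem \ref{thcar} (3), $u_k=\hat w_k-\hat s_k$ and \eqref{first}. Since $Q_i-Q_{i-1}=c_{i+\nu}-c_i$, the local rule adds $\hat s_{k+1}-\hat s_k$ to each entry in the definition of $\hat w_k$. This is \eqref{pieri}. The proof of Corollary \ref{crit} is unchanged. $\Box$

\subsection{Integer carriers}

\begin{prop}\label{integer}
Let $\mathbf x$ and $l$ be integral. An integer periodic carrier exists if and only if $E(l)\in\Z$. This always holds if $l$ is exceptional. For regular $l$ it holds if and only if $p$ divides $l-l_-$, where $l_-$ is read as $0$ if $l<l_1$. In that case the finite gaps are integers, and the integer carriers correspond to the lattice points of the polytopes in Theorem \ref{thcar} and Proposition \ref{nonneg}.
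\end{prop}
\pf
The first claim follows from $E=\sum_{j=1}^NQ^j_0$ and Lemma \ref{basic} (1). For an integral $V$, all reduced weights and all finite $s_k,u_k$ are integers. Then \eqref{tau} and \eqref{phi} give the claim about lattice points.

If $l=L_j$ for an ordinary box, then $c^j=x^j$ is integral. Next consider an interval with finite $l_-$, and let $\omega_0$ be the weight of one period of $\gamma_0$, of class $(p,q)$. For a regular capacity $l'$ in the interval, a loop $C$ of index $1$ has $p\rho(C)=p\omega(C)-\alpha\omega_0+l'$. These values form a discrete set, so some such $C$ attains the infimum $S$ in the proof of Lemma \ref{sums}. By \eqref{shift} it is critical at $l_-$. Thus
\[
pE(l_-)-ql_-=\omega_0,\qquad \alpha E(l_-)-\beta l_-=\omega(C),\qquad p\beta-q\alpha=1 .
\]
So every corner $l_-$ is an integer, and so is $E(l_-)$. Now use $E(l)=E(l_-)+q(l-l_-)/p$, or $E(l)=ql/p$ if $l<l_1$. $\Box$

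\medskip
The polytopes then have integer vertices. Hence Corollary \ref{crit} remains true when only integer carriers are admitted, provided that one exists. Propositions \ref{nonneg} and \ref{integer} and Corollary \ref{crit} therefore settle the three difficulties of section 2.2 for the iteration of one time evolution.

\subsection{Number of trajectories}
Let $\mathbf x$ be integral, and let $l<l_g$ be a regular integer with $E(l)\in\Z$. We count the trajectories of $t$ steps which start at $\mathbf x$ and use integer carriers. If $l<l_1$ and negative entries are allowed, the results above show that there are exactly $\binom{u+m-1}{m-1}^t$ of them, where $u=(l_1-l)/p$.

In the other cases put
\[
S=(l-l_-)/p,\qquad W=(l_+-l_-)/p .
\]
The vectors $w\in\Z_{\ge0}^m$ with sum $W$ are the dominant weights of $\widehat{sl}_m$ at level $W$. Rule \eqref{pieri}, summed over the lattice points of \eqref{poly}, is the Pieri rule for the fusion product with the $S$-th symmetric power or its dual; see \cite{KoSt}. The determinant used below is the standard eigenvector of that rule.

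\begin{theo}\label{thcount}
Suppose that $l>l_1$, or that $0<l<l_1$ and the state and the carriers are required to be non-negative. Then the number $\mathcal N_t$ of trajectories satisfies $C^{-1}\Lambda^t\le\mathcal N_t\le C\Lambda^t$, where $C$ depends only on $m$ and $W$, and
\[
\Lambda=\prod_{k=1}^{m-1}\frac{\sin\bigl(\pi(S+k)/(W+m)\bigr)}{\sin\bigl(\pi k/(W+m)\bigr)} .
\]
\end{theo}
\pf
By Theorems \ref{thcar}, \ref{thimg} and \ref{thdyn} and the two propositions, $\mathcal N_t$ counts the ways of choosing $t$ times a lattice point of \eqref{poly} and applying \eqref{pieri}.

Put $R=W+m$ and $z_r=\exp(\pi\sqrt{-1}\,(2r-m-1)/R)$ for $1\le r\le m$, so that $z_r^R=(-1)^{m-1}$. Choose integers $y_k$ with $y_{k+1}-y_k=w_k+1$. By the Vandermonde formula, $\Delta(y)=\det(z_r^{y_k})_{k,r=1}^m$ is a fixed non-zero multiple of
\[
\psi(w)=\prod_{1\le k<k'\le m}\sin\frac{\pi(y_{k'}-y_k)}{R}>0 .
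\]
Rule \eqref{pieri} is $y_k\mapsto y_k+s_k$. Summing a geometric series in each row, we obtain
\[
\sum_{0\le s_k\le w_k}X^{s_1+\dots+s_m}\Delta(y+s)
=\frac{\det\bigl(z_r^{y_k}-X^{w_k+1}z_r^{y_{k+1}}\bigr)}{\prod_r(1-Xz_r)}
=\frac{1+(-1)^mX^R}{\prod_r(1-Xz_r)}\,\Delta(y).
\]
For the last equality, expand by rows and use $y_{m+1}=y_1+R$. All terms except two have proportional rows.

Since $S<R$, the coefficient of $X^S$ in the last fraction is the complete symmetric polynomial $h_S(z_1,\dots,z_m)$. It equals $\Lambda$ by the $q$-binomial theorem. Hence $\sum_s\psi(w')=\Lambda\psi(w)$. So the sum of $\psi$ over the end points of all trajectories is $\Lambda^t\psi(w)$, and we can take $C=\max\psi/\min\psi$. $\Box$

\begin{exam}
Let $n=2$, with ordinary boxes $x^j=(L-U_j,U_j)$. If $m\ge2$, every point lies on the frame. Separation then forces all its steps to be horizontal (if $l>L$) or longest (if $l<L$). By Corollary \ref{crit} and \eqref{first}, the image is not unique if and only if $N$ is even and
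\[
l<\min_{j\ \mathrm{odd}}\min(U_j,L-U_{j+1})+\min_{j\ \mathrm{odd}}\min(L-U_j,U_{j+1}).
\]
This is the condition $d_L<d_R$ of \cite[Corollary 3.2]{Kanki}, once the terms with even index in $d_L$ and $d_R$ are lowered by one. The correction is needed: for $N=2$, $L=3$, $l=2$ and $U=(1,1)$ the carrier is unique, while the printed formulas give $d_L=1$, $d_R=2$. For odd $N$ and $l<l_1$ we have $p=2$, which accounts for the half-integer carriers found there.

The state $U=(2,3,2,3)$ with $L=5$, $l=2$ is taken from \cite[Example 3.3]{Kanki}. For non-negative carriers it has $m=2$, $W=5$ and $S=2$. Its integer images are $(0,5,0,5)$, $(2,3,2,3)$ and $(4,1,4,1)$, and $\Lambda=1+2\cos(2\pi/7)$.
\end{exam}

\begin{exam}
With two kinds of balls the evolution can branch for odd $N$ too. Let $n=N=3$ and $l=1$, with ordinary boxes $x^j=(1,1,1)$. Then $m=3$ and $\hat w=(1,1,1)$. For non-negative carriers $W=3$, $S=1$ and $\Lambda=2$.
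\end{exam}

\begin{exam}
It is observed in \cite{KT} that, for the carrier $B^{2,1}$ and $n=3$, the state $112233$ has the unique image $213213$, which in turn has two images. After reversing the letters we have dual boxes $e_3,e_3,e_2,e_2,e_1,e_1$ (unit vectors) and $l=1$.

The loops $j\mapsto k-\lceil j/2\rceil$ with $k\not\equiv0\pmod 3$ have weight $0$ and slope $1$. We have $E(0)=0$, and the periodic carrier $c^0=(0,0,2)$ gives $E(2)=2$. By concavity $E(l)=\min(2l,l,2)$, so $W=2$ and $S=1$.

These loops form a frame of size $2$. A frame of size $3$ would contain three horizontal steps in one box, and one of them has positive weight. So $m=2$. The tight path through $(0,1),(1,1),(2,0)$ leads from the loop $k=1$ to the loop $k=2$ and back, so one gap is $0$. By \eqref{pieri} the gaps then alternate between $(1,1)$ and one of $(2,0)$, $(0,2)$. There are exactly $2^{\lfloor t/2\rfloor}$ trajectories, in agreement with $\Lambda=\sqrt2$.
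\end{exam}

\section{Concluding Remarks}
We have found all periodic carriers of the BBSC with any number of kinds of balls, and obtained exact criteria for the existence and uniqueness of its time evolution. Where the evolution branches, the gaps between critical loops move by the fusion rule, and this determines the growth rate of the number of trajectories.

Two problems remain. We have not treated the crystals $B^{r,l}$ with $1<r<n-1$, which occur for $n\ge4$. We have also kept the carrier capacity fixed along a trajectory, and have not studied how the gaps for one capacity behave under the evolution with another.

\end{document}
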